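\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{introA}{Theorems \ref{Thm:Proj}, \ref{Thm:Aff} and \ref{Thm:Prox}}
\newtheorem*{introB}{Theorem \ref{Thm:Max}}
\newtheorem*{introC}{Theorem \ref{Thm:Structure}}
\newtheorem*{introD}{Theorem \ref{Thm:Examples}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sa}{Sa}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ext}{ext}
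\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cS}{S}
\newcommand{\cext}{\overline{\ext}}
\newcommand{\cconv}{\overline{\conv}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cat}{{}^\frown}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Projective flows beyond coset spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary topological group $G$ we characterize the projective $G$-flows, the projective affine $G$-flows, and the proximally irreducible affine $G$-flows in terms of fixed point properties of a stabilizer semigroup. This extends theorems of Bal on Samuel compactifications of coset spaces of Polish groups. We also answer a question of Bal by showing that proximally irreducible extensions compose. Finally, we use the Halpern--L\"auchli theorem to show that semigroups cannot be replaced by subgroups even for small flows of Polish groups: there is a Polish group whose universal minimal flow is strongly proximal and is the Gleason completion of an explicit metrizable flow, yet has no comeager orbit.
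\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Gleason \cite{Gleason} proved that a compact space is projective exactly when it has no nontrivial irreducible extension. Once a topological group $G$ acts, the two conditions come apart. The projective objects in the category of $G$-flows, called \emph{$G$-projective}, were studied by Ball and Hagler \cite{BH96,BH03}. The flows without nontrivial irreducible extensions are called \emph{$G$-extremally disconnected} ($G$-ED); see \cite{AG,BZ,LBT,Zucker}. Every $G$-projective flow is $G$-ED, and one would like to know what must be added to obtain the converse.

Bal \cite{Bal} answered this when $G$ is Polish and the flow is the Samuel compactification $X=\Sa(G/H)$ of a coset space. In that case $X$ is $G$-projective if and only if $H$ is extremely amenable, and the affine flow $P(X)$ of probability measures is affine $G$-projective if and only if $H$ is amenable. Bal also introduced \emph{proximally irreducible} affine flows (see Definition \ref{Def:ProxIrr}) and showed that $P(X)$ is one of them if and only if $H$ is strongly amenable. By a theorem of Zucker \cite{Zucker}, the flows covered by these results are precisely the $G$-ED flows with a comeager orbit.

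Our first result removes both the hypothesis on the group and the hypothesis on the flow. If $x\in X$ has dense orbit, then the role of $H$ is taken by the semigroup
\[
S_x=\set{p\in\Sa(G):px=x}.
\]
For a general flow we let $x$ be a tuple of points which generates $X$, and $S_x$ is defined in the same way (see Section \ref{Sec:Stab}). Extreme amenability, amenability and strong amenability of $S_x$ are defined by the usual fixed point properties, tested on invariant sets coming from $G$-flows.

\begin{introA}
Let $G$ be any topological group, $X$ any $G$-flow, and $x$ a generating tuple of $X$.
\begin{enumerate}
\item $X$ is $G$-projective if and only if $X$ is $G$-ED and $S_x$ is extremely amenable.
\item $P(X)$ is affine $G$-projective if and only if $X$ is $G$-ED and $S_x$ is amenable.
\item $P(X)$ is proximally irreducible if and only if $X$ is $G$-ED and $S_x$ is strongly amenable.
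\end{enumerate}
\end{introA}

Taking $X=\Sa(G/H)$ gives Bal's three characterizations for closed subgroups of all topological groups (Corollary \ref{Cor:Subgroups}). The closest earlier results on general flows describe the $G$-projective flows as retracts of free flows, or by idempotents in $\Sa(G)$ in the point transitive case; see \cite{BH03} and \cite[Section 3]{Bal}. Our proofs of (1) and (2) follow the pattern of \cite{Bal}. The new input is that every $G$-ED flow has the universal property of a coset space with respect to $S_x$ (Lemma \ref{Lem:Univ}).

Part (3) rests on a Baire category argument, which reduces proximal irreducibility to a condition on pairs of points. The same reduction answers \cite[Question 5.17]{Bal}.

\begin{introB}
A composition of two proximally irreducible extensions is proximally irreducible. Every affine $G$-flow has a unique maximal proximally irreducible extension.
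\end{introB}

Existence was previously known for $P(X)$ with $X$ minimal or containing a comeager orbit \cite[Proposition 5.18 and Theorem 5.22]{Bal}.

The main application in \cite{Bal} concerns the universal minimal proximal flow $\Pi(G)$ of a Polish group. It has a comeager orbit exactly when $G$ has a maximal presyndetic strongly amenable closed subgroup $H$, and then $\Pi(G)\simeq\Sa(G/H)$. With semigroups we obtain a version that needs no hypothesis.

\begin{introC}
For every topological group $G$, the map $x\mapsto S_x$ is a bijection from $\Pi(G)$ onto the set of maximal presyndetic strongly amenable closed subsemigroups of $\Sa(G)$. If $S_x=\Sa(H)$ for a closed subgroup $H\leq G$, then $\Pi(G)\simeq\Sa(G/H)$.
\end{introC}

One may still hope that subgroups suffice when $G$ is Polish and the flow is small. This is so when $\Pi(G)$ or the universal minimal flow $M(G)$ is metrizable \cite{Bal,BMT,MNT}. The flows $\Sa(G/H)$ need not be metrizable, but they always have a countable $\pi$-base. The best possible structure theorem in terms of subgroups would therefore say that $M(G)$, $\Pi(G)$ and the Furstenberg boundary $\Pi_s(G)$ have the form $\Sa(G/H)$ whenever they have a countable $\pi$-base. Our last result refutes this for all three flows at once.

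\begin{introD}
There are closed subgroups $G_1,G_2\leq S_\infty$ whose universal minimal flows are Gleason completions of metrizable flows and have only meager orbits. Moreover:
\begin{enumerate}
\item $M(G_1)\simeq\Pi(G_1)\simeq\Pi_s(G_1)$, and $G_1$ has no presyndetic amenable closed subgroup.
\item $G_2$ is strongly amenable, its Bohr compactification is the automorphism group of the rooted binary tree, and $M(G_2)$ is the Gleason completion of this compact group.
\end{enumerate}
\end{introD}

These universal minimal flows are computed in the spirit of Kechris, Pestov and Todor\v{c}evi\'c \cite{KPT}, with the Halpern--L\"auchli theorem \cite{HL} supplying the Ramsey theory. Nguyen Van Th\'e \cite[Question 1]{NVT} asked whether $M(G)$ must be metrizable when $G$ is Polish and both $\Pi(G)$ and the Bohr compactification are metrizable. The group $G_2$ shows that the answer is no. Basso and Zucker \cite{BZ} proved that $\aut(M(G))$ is Hausdorff in the tau-topology if $G$ has tractable minimal dynamics, which for Polish $G$ means that $M(G)$ has a comeager orbit. Minimal proximal flows have no nontrivial automorphisms, so $G_1$ shows that the converse fails.

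\section{Background}

\subsection{Notation}
All spaces are Hausdorff. Until Section \ref{Sec:HL}, $G$ is an arbitrary topological group, and $\cN_G$ is the set of open neighbourhoods of its identity. A map is applied to a tuple coordinatewise. A \emph{$\pi$-base} of a space is a family of nonempty open sets such that every nonempty open set contains one of them.

\subsection{Topological dynamics}
We use the terminology of \cite{Bal} and \cite{Glasner}. A \emph{$G$-flow} is a nonempty compact space with a continuous action of $G$, a \emph{$G$-map} is a continuous equivariant map, and an \emph{extension} is a surjective $G$-map. A flow $X$ is \emph{proximal} if every subflow of $X^2$ meets the diagonal. It is \emph{strongly proximal} if every subflow of $P(X)$ contains a Dirac mass. The universal minimal, minimal proximal, and minimal strongly proximal flows are $M(G)$, $\Pi(G)$ and $\Pi_s(G)$. The group is extremely amenable, strongly amenable, or amenable when the respective flow is a point.

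An extension $\pi\colon Z\to X$ is \emph{irreducible} if no proper closed subset of $Z$ maps onto $X$. Equivalently, every nonempty open subset of $Z$ contains a fiber, and hence contains $\pi^{-1}(V)$ for some nonempty open $V\subseteq X$. The flow $X$ is \emph{$G$-ED} if all of its irreducible extensions are isomorphisms. Every flow $X$ has a unique $G$-ED irreducible extension $\cS_G(X)$, its \emph{Gleason completion} \cite{AG,LBT,Zucker}. An extension $\pi\colon Z\to X$ is \emph{$G$-irreducible} if no proper subflow of $Z$ maps onto $X$. By Zorn's lemma, every extension has a $G$-irreducible restriction to some subflow.

An \emph{affine $G$-flow} is a compact convex subset $K$ of a locally convex space on which $G$ acts continuously by affine maps. We write $\cext(K)$ for the closure of its set of extreme points, and identify $X$ with $\cext(P(X))$. Taking barycenters, every $G$-map $X\to K$ extends uniquely to an affine $G$-map $P(X)\to K$. Milman's theorem says that a closed set $M$ with $\cconv(M)=K$ contains $\ext(K)$ \cite{Phelps}. If $\phi\colon L\to K$ is an affine extension, then the preimage of an extreme point is a closed face, so
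\begin{equation}\label{Eq:Ext}
\phi(\cext(L))\supseteq\cext(K).
\end{equation}

\subsection{Samuel compactification}
Let $H\leq G$ be closed. The Samuel compactification $\Sa(G/H)$ of the right uniformity is a $G$-flow containing $G/H$ as a dense subspace. For every $H$-fixed point $z$ of a $G$-flow $Z$ there is a $G$-map $\Sa(G/H)\to Z$ sending the base point $H$ to $z$. When $H$ is trivial we write this map as $p\mapsto pz$. The closure of $H$ in $\Sa(G)$ is identified with $\Sa(H)$. The subgroup $H$ is \emph{presyndetic} if $\Sa(G/H)$ is minimal.

For Polish groups the next lemma is in \cite[Section 3.2 and Proposition 6.4]{Zucker}. We include the argument to show that it works in general.

\begin{lemma}\label{Lem:Samuel}
The flow $\Sa(G/H)$ is $G$-ED. An element $p\in\Sa(G)$ fixes its base point if and only if $p\in\Sa(H)$.
\end{lemma}
\begin{proof}
For $U\in\cN_G$ choose an open $W_U\subseteq\Sa(G/H)$ whose trace on $G/H$ is $UH/H$.

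Let $\pi\colon Z\to\Sa(G/H)$ be irreducible, let $F$ be the fiber over the base point, and let $O$ be an open neighbourhood of a point $z\in F$. The open set $O\cap\pi^{-1}(W_U)$ contains the preimage of a nonempty open subset of $W_U$. Hence it contains $uF$ for some $u\in U$, and $F\subseteq U^{-1}O$. Since $U$ and $O$ were arbitrary, $F=\set{z}$. So $z$ is $H$-fixed and $\pi$ has an equivariant section. The section is onto by irreducibility, so $\pi$ is an isomorphism.

Elements of $\Sa(H)$ fix the base point by continuity. Conversely, if $p$ fixes it, then any net in $G$ converging to $p$ eventually lies in $UH$, for each $U\in\cN_G$. Every closed neighbourhood of the compact set $\Sa(H)$ contains some $UH$, and so contains $p$. Thus $p\in\Sa(H)$.
\end{proof}

\subsection{Stabilizer semigroups}\label{Sec:Stab}
Let $I$ be a nonempty discrete set. The flow $\Sa(G\times I)$ is the free $G$-flow on $I$ (compare \cite{BH96} and \cite[Section 3.4]{Bal}). That is, for every $G$-flow $Z$ and every tuple $z\in Z^I$ there is a unique $G$-map $\hat z\colon\Sa(G\times I)\to Z$ with $\hat z(g,i)=gz_i$. Its image is the subflow $\gen z$ generated by the points $z_i$. Put $E_I:=\Sa(G\times I)^I$, and for $p\in E_I$ define $pz\in Z^I$ by
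\[
(pz)_i:=\hat z(p_i).
\]
Then $p\mapsto pz$ is continuous, $E_Iz=\gen z^I$, and
\begin{equation}\label{Eq:Nat}
\phi(pz)=p\phi(z)\quad\text{for every $G$-map }\phi\colon Z\to Z'.
\end{equation}
The case $Z=\Sa(G\times I)$ defines a product on $E_I$, and \eqref{Eq:Nat} applied to $\hat z$ gives $(pq)z=p(qz)$. So $E_I$ is a compact right topological semigroup acting on every $Z^I$. It also follows from \eqref{Eq:Nat} that the action on $(Z\times Z')^I=Z^I\times (Z')^I$ is the diagonal one. When $I$ is a singleton we recover the action of $\Sa(G)$ on $Z$.

\begin{defn}
Let $S\subseteq E_I$ be a closed subsemigroup. An \emph{$S$-flow} is a nonempty closed $S$-invariant set $C\subseteq Z^I$, where $Z$ is a $G$-flow. It is \emph{affine} if $Z$ is an affine $G$-flow and $C$ is convex. It is \emph{proximal} if for all $z,z'\in C$ there is $p\in S$ with $pz=pz'$.

We call $S$ \emph{extremely amenable} if every $S$-flow has a fixed point, \emph{amenable} if every affine $S$-flow has one, and \emph{strongly amenable} if every proximal $S$-flow has one.
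\end{defn}

\begin{defn}
A \emph{generating tuple} of a $G$-flow $X$ is a tuple $x\in X^I$ with $\gen x=X$. Its \emph{stabilizer} is the closed subsemigroup
\[
S_x:=\set{p\in E_I:px=x}=\prod_{i\in I}\hat x^{-1}(\set{x_i}).
\]
\end{defn}

Every flow has a generating tuple, for instance the tuple of all its points. Given an extension $\pi\colon Z\to X$ we write
\[
Z_x:=\set{z\in Z^I:\pi(z)=x}=\prod_{i\in I}\pi^{-1}(\set{x_i}).
\]
By \eqref{Eq:Nat} this is an $S_x$-flow.

\begin{lemma}\label{Lem:Fiber}
Let $x$ be a generating tuple of $X$, let $\pi\colon Z\to X$ be an extension, and let $z\in Z_x$. Then $\gen z$ maps onto $X$, and $\gen z_x=S_xz$.
\end{lemma}
\begin{proof}
We have $\pi(\gen z)=\gen x=X$. The elements of $\gen z^I$ are the tuples $pz$ with $p\in E_I$, and $\pi(pz)=px$ equals $x$ exactly when $p\in S_x$.
\end{proof}

\section{\texorpdfstring{$G$}{G}-projective flows}

\begin{defn}\label{Def:Proj}
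A $G$-flow $X$ is \emph{$G$-projective} if every $G$-map $\phi\colon X\to Y$ lifts along every extension $\pi\colon Z\to Y$, meaning that $\phi=\pi\circ\psi$ for some $G$-map $\psi\colon X\to Z$.
\end{defn}

The following lemma replaces the universal property of $\Sa(G/H)$.

\begin{lemma}\label{Lem:Univ}
Let $X$ be a $G$-ED flow with generating tuple $x\in X^I$. If $Z$ is a $G$-flow and $z\in Z^I$ is fixed by $S_x$, then there is a $G$-map $\psi\colon X\to Z$ with $\psi(x)=z$.
\end{lemma}
\begin{proof}
Let $W:=\gen{(x,z)}\subseteq X\times Z$, viewed as an extension of $X$. Lemma \ref{Lem:Fiber} gives $W_x=\set{(x,z)}$. Hence for all $g\in G$ and $i\in I$ the fiber of $W$ over $gx_i$ is the single point $g(x_i,z_i)$. These points are dense in $W$, so $W\to X$ is irreducible. It is therefore an isomorphism, and $W$ is the graph of the required map.
\end{proof}

\begin{theorem}\label{Thm:Proj}
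Let $X$ be a $G$-flow with generating tuple $x\in X^I$. Then $X$ is $G$-projective if and only if $X$ is $G$-ED and $S_x$ is extremely amenable.
\end{theorem}
\begin{proof}
$(\Rightarrow)$ An irreducible extension of $X$ has a section, which must be onto. So $X$ is $G$-ED. Let $s\colon X\to\Sa(G\times I)$ be an equivariant section of $\hat x$, and put $u:=s(x)\in E_I$. Then $ux=\hat x(u)=x$, so $u\in S_x$. For $p\in S_x$ we have $pu=s(px)=u$. Hence $uz$ is a fixed point for every element $z$ of every $S_x$-flow.

$(\Leftarrow)$ Let $\phi$ and $\pi$ be as in Definition \ref{Def:Proj}. The set $\set{z\in Z^I:\pi(z)=\phi(x)}$ is an $S_x$-flow, so it has a fixed point $z$. Lemma \ref{Lem:Univ} gives a $G$-map $\psi\colon X\to Z$ with $\psi(x)=z$. The $G$-maps $\pi\circ\psi$ and $\phi$ agree on a generating tuple and hence everywhere.
\end{proof}

\begin{example}
Neither condition implies the other. In the one-point compactification of $\Z$, the point $0$ has dense orbit and $S_0$ is trivial, but $\beta\Z$ is a nontrivial irreducible extension. The one-point $\Z$-flow is $\Z$-ED, but its stabilizer $\beta\Z$ is not extremely amenable.
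\end{example}

\section{Affine \texorpdfstring{$G$}{G}-projective flows}

\begin{defn}
An affine $G$-flow is \emph{affine $G$-projective} if it has the lifting property of Definition \ref{Def:Proj} in the category of affine $G$-flows and affine $G$-maps.
\end{defn}

Such a flow is always of the form $P(X)$ by \cite[Corollary 4.17]{Bal}, whose proof makes no assumption on $G$. So the next theorem describes all of them.

\begin{theorem}\label{Thm:Aff}
Let $X$ be a $G$-flow with generating tuple $x\in X^I$. Then $P(X)$ is affine $G$-projective if and only if $X$ is $G$-ED and $S_x$ is amenable.
\end{theorem}
\begin{proof}
$(\Rightarrow)$ Let $\pi\colon Z\to X$ be irreducible, and let $r\colon P(X)\to P(Z)$ be a section of $\pi_*$. For $y\in X$ the measure $r(\delta_y)$ is supported on $\pi^{-1}(\set y)$. Every nonempty open subset of $Z$ contains a fiber, so the closed set $r(X)$ contains every Dirac mass $\delta_z$. Necessarily $\delta_z=r(\delta_{\pi(z)})$, so $\pi$ is injective. Thus $X$ is $G$-ED.

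Now let $C\subseteq K^I$ be an affine $S_x$-flow and fix $z\in C$. Let $s\colon P(X)\to P(\Sa(G\times I))$ be an equivariant section of $\hat x_*$. Define a $G$-map $\psi\colon X\to K$ by letting $\psi(y)$ be the barycenter of $\hat z_*s(\delta_y)$. By \eqref{Eq:Nat}, the tuple $\psi(x)$ is fixed by $S_x$. The measure $s(\delta_{x_i})$ is supported on $F_i:=\hat x^{-1}(\set{x_i})$, and so
\[
\psi(x)\in\prod_{i\in I}\cconv(\hat z(F_i))=\cconv\Big(\prod_{i\in I}\hat z(F_i)\Big)=\cconv(S_xz)\subseteq C.
\]
The first equality holds because convex hulls commute with finite products, and closure in $K^I$ is tested on finitely many coordinates.

$(\Leftarrow)$ Let $\phi\colon P(X)\to K$ be an affine $G$-map and $\pi\colon L\to K$ an affine extension. The set $\set{z\in L^I:\pi(z)=\phi(x)}$ is an affine $S_x$-flow, so it has a fixed point $z$. Lemma \ref{Lem:Univ} gives a $G$-map $\psi\colon X\to L$ with $\psi(x)=z$, and then $\pi\circ\psi=\phi|_X$. The affine extension of $\psi$ to $P(X)$ lifts $\phi$.
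\end{proof}

\section{Proximally irreducible flows}

The following notion was introduced in \cite{Bal}, building on \cite{KRS}.

\begin{defn}\label{Def:ProxIrr}
An affine extension $\phi\colon L\to K$ is \emph{proximally irreducible} if $L$ is the only affine subflow of $L$ that meets $\conv(\cext(L)\cap\phi^{-1}(\set y))$ for every $y\in\cext(K)$. An affine $G$-flow is \emph{proximally irreducible} if all of its proximally irreducible extensions are isomorphisms. A proximally irreducible extension $L\to K$ is \emph{maximal} if the flow $L$ is proximally irreducible.
\end{defn}

The difficulty with this definition is that the length of the convex combination may depend on $y$. We will show that two points always suffice. For an extension $\pi\colon Z\to Y$ let
\[
R^n_\pi:=\set{(z^1,\dots,z^n)\in Z^n:\pi(z^1)=\dots=\pi(z^n)},\qquad R_\pi:=R^2_\pi.
\]
These are extensions of $Y$.

\begin{defn}
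An extension $\pi\colon Z\to Y$ is \emph{pair irreducible} if every subflow of $R_\pi$ which maps onto $Y$ contains the diagonal $\Delta_Z$.
\end{defn}

\begin{example}\label{Ex:Pair}
Irreducible extensions are pair irreducible. Indeed, every nonempty open $O\subseteq Z$ then contains a fiber, so a subflow of $R_\pi$ which maps onto $Y$ meets $O\times O$. Also, the map from $Z$ to a point is pair irreducible exactly when $Z$ is minimal and proximal.
\end{example}

\begin{lemma}\label{Lem:Pair}
Let $\pi\colon Z\to Y$ be an extension and $y$ a generating tuple of $Y$. The following are equivalent.
\begin{enumerate}
\item $\pi$ is pair irreducible.
\item $\pi$ is $G$-irreducible and $Z_y$ is a proximal $S_y$-flow.
\item For every $n\geq 1$, each subflow of $R^n_\pi$ which maps onto $Y$ contains the diagonal of $Z^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(1)\Rightarrow(2)$ If a subflow $C\subseteq Z$ maps onto $Y$, then $\Delta_C\supseteq\Delta_Z$, so $C=Z$. Let $z,z'\in Z_y$. The subflow $\gen{(z,z')}\subseteq R_\pi$ maps onto $Y$, so it contains $\Delta_Z$. By Lemma \ref{Lem:Fiber} there is $p\in S_y$ with $p(z,z')=(z,z)$.

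$(2)\Rightarrow(3)$ Let $D\subseteq R^n_\pi$ be such a subflow and pick $(z^1,\dots,z^n)\in D_y$. Applying proximality $n-1$ times gives $p\in S_y$ with $pz^1=\dots=pz^n=:z$. Then $D$ contains the diagonal of $\gen z^n$, and $\gen z=Z$ by $G$-irreducibility.

$(3)\Rightarrow(1)$ Take $n=2$.
\end{proof}

\begin{prop}\label{Prop:Pair}
An affine extension $\phi\colon L\to K$ is proximally irreducible if and only if it restricts to a pair irreducible extension $\cext(L)\to\cext(K)$.
\end{prop}
\begin{proof}
Write $Z:=\cext(L)$ and $Y:=\cext(K)$.

$(\Rightarrow)$ We use the midpoint argument of \cite[Proposition 5.5]{Bal}. Let $D$ be a subflow of $\set{(z,z')\in Z^2:\phi(z)=\phi(z')\in Y}$ which maps onto $Y$, and let
\[
M:=\set{(z+z')/2:(z,z')\in D}.
\]
Proximal irreducibility gives $\cconv(M)=L$. By Milman's theorem every extreme point $e$ of $L$ lies in $M$, which forces $(e,e)\in D$. Hence $\Delta_Z\subseteq D$. By \eqref{Eq:Ext} at least one such $D$ exists, so we also get $\phi(Z)=Y$.

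$(\Leftarrow)$ Let $\pi:=\phi|_Z$, and let $C\subseteq L$ be an affine subflow which meets $\conv(\pi^{-1}(\set y))$ for every $y\in Y$. The set
\[
D_n:=\set{(z^1,\dots,z^n)\in R^n_\pi:C\cap\conv\set{z^1,\dots,z^n}\neq\emptyset}
\]
is closed and $G$-invariant, and so is its image $Y_n\subseteq Y$. By assumption $Y=\bigcup_nY_n$. Let $V_n$ be the interior of $Y_n$. The Baire category theorem shows that $\bigcup_nV_n$ is dense in $Y$.

Since $V_n$ is open and invariant, the set
\[
D_n\cup\set{(z,\dots,z):z\in Z,\ \pi(z)\notin V_n}
\]
is a subflow of $R^n_\pi$. It maps onto $Y$, so by Lemma \ref{Lem:Pair} it contains the diagonal. This means that $\pi^{-1}(V_n)\subseteq C$ for every $n$. The subflow $C\cap Z$ therefore has dense image in $Y$, and so maps onto $Y$. As $\pi$ is $G$-irreducible we get $Z\subseteq C$, and $C=L$ by the Krein--Milman theorem.
\end{proof}

\subsection{Maximal proximally irreducible extensions}

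\begin{theorem}\label{Thm:Max}
A composition of two proximally irreducible extensions is proximally irreducible. Every affine $G$-flow has a unique maximal proximally irreducible extension.
\end{theorem}
\begin{proof}
By Proposition \ref{Prop:Pair}, for the first claim it is enough to compose pair irreducible extensions $\rho\colon W\to Z$ and $\pi\colon Z\to Y$. Let $D\subseteq R_{\pi\circ\rho}$ be a subflow which maps onto $Y$. Then $(\rho\times\rho)(D)\supseteq\Delta_Z$. Hence $D\cap R_\rho$ is a subflow which maps onto $Z$, and so it contains $\Delta_W$.

Now let $K$ be an affine $G$-flow and $Y:=\cext(K)$. Every $G$-irreducible extension of $Y$ is a factor of $\Sa(G\times I)$ with $|I|=|Y|$. We may therefore list the pair irreducible extensions of $Y$, up to isomorphism, as a set of maps $Z_\alpha\to Y$. Let $W$ be a subflow of their fiber product over $Y$ such that the projection $\pi\colon W\to Y$ is a $G$-irreducible extension. The coordinate maps $\rho_\alpha\colon W\to Z_\alpha$ are onto, since each $Z_\alpha\to Y$ is $G$-irreducible.

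We claim that $\pi$ is pair irreducible. It suffices to consider a subflow $D\subseteq R_\pi$ which is minimal subject to mapping onto $Y$. For each $\alpha$ the set $(\rho_\alpha\times\rho_\alpha)(D)$ contains the diagonal. So $D\cap R_{\rho_\alpha}$ maps onto $Y$, and thus equals $D$. It follows that $D\subseteq\Delta_W$, and equality holds because $\pi$ is $G$-irreducible. This proves the claim. Applying it to the graph of a $G$-map $\theta\colon W\to W$ with $\pi\circ\theta=\pi$ shows that $\theta$ is the identity.

By Proposition \ref{Prop:Pair} the induced map $P(W)\to K$ is proximally irreducible. Let $L\to K$ be any proximally irreducible extension. Then $\cext(L)$ is one of the $Z_\alpha$, and $\rho_\alpha$ extends to an affine extension $\psi\colon P(W)\to L$ over $K$. Since $R_{\rho_\alpha}\subseteq R_\pi$, the map $\rho_\alpha$ is pair irreducible, and so $\psi$ is proximally irreducible. If $L\to K$ is maximal, then $\psi$ is an isomorphism, which proves uniqueness.

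Finally, let $\eta\colon L\to P(W)$ be proximally irreducible. By the first claim so is the composite $L\to K$, and we obtain $\psi$ as above. The map $\eta\circ\psi$ sends $W$ to $W$ over $Y$, so it is the identity. As $\psi$ is onto, $\eta$ is an isomorphism. Hence $P(W)\to K$ is maximal.
\end{proof}

\begin{example}\label{Ex:Pi}
If $K$ is a point, then $W=\Pi(G)$ by Example \ref{Ex:Pair}. Thus $P(\Pi(G))$ is proximally irreducible for every $G$. As in \cite[Lemma 5.10]{Bal}, it follows that $\Pi(G)$ embeds in $P(\Sa(G))$. Indeed, take an affine extension $P(\Sa(G))\to P(\Pi(G))$ and restrict it to an affine subflow which is minimal subject to mapping onto. The restriction is proximally irreducible, hence an isomorphism.
\end{example}

\subsection{Strong amenability of stabilizers}

\begin{theorem}\label{Thm:Prox}
Let $X$ be a $G$-flow with generating tuple $x\in X^I$. Then $P(X)$ is proximally irreducible if and only if $X$ is $G$-ED and $S_x$ is strongly amenable.
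\end{theorem}
\begin{proof}
$(\Rightarrow)$ By Proposition \ref{Prop:Pair}, every pair irreducible extension of $X$ is an isomorphism. So $X$ is $G$-ED by Example \ref{Ex:Pair}.

Let $C\subseteq Z^I$ be a proximal $S_x$-flow. By Zorn's lemma we may assume that it contains no smaller $S_x$-flow. Fix $z\in C$ and let $W:=\gen{(x,z)}\subseteq X\times Z$. By Lemma \ref{Lem:Fiber}, $W_x=\set x\times C$. If a subflow $W'\subseteq W$ maps onto $X$, then $W'_x$ is an $S_x$-flow inside $W_x$. It therefore contains $(x,z)$, and $W'=W$. Lemma \ref{Lem:Pair} now shows that $W\to X$ is pair irreducible. Hence it is an isomorphism, and $C$ is a single point.

$(\Leftarrow)$ Let $\phi\colon L\to P(X)$ be proximally irreducible and $Z:=\cext(L)$. By Proposition \ref{Prop:Pair} and Lemma \ref{Lem:Pair}, $\phi|_Z\colon Z\to X$ is $G$-irreducible and $Z_x$ is a proximal $S_x$-flow. So $Z_x$ has a fixed point, and Lemma \ref{Lem:Univ} gives an equivariant section $X\to Z$. This section is onto by $G$-irreducibility. Its affine extension $P(X)\to L$ is then a surjective section of $\phi$, so $\phi$ is an isomorphism.
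\end{proof}

\subsection{Subgroups and the universal minimal proximal flow}
For Polish groups the following is \cite[Theorems 3.6, 4.6 and 5.9]{Bal}.

\begin{cor}\label{Cor:Subgroups}
Let $G$ be any topological group and $H\leq G$ a closed subgroup.
\begin{enumerate}
\item $H$ is extremely amenable if and only if $\Sa(G/H)$ is $G$-projective.
\item $H$ is amenable if and only if $P(\Sa(G/H))$ is affine $G$-projective.
\item $H$ is strongly amenable if and only if $P(\Sa(G/H))$ is proximally irreducible.
\end{enumerate}
\end{cor}
\begin{proof}
By Lemma \ref{Lem:Samuel} and Theorems \ref{Thm:Proj}, \ref{Thm:Aff} and \ref{Thm:Prox}, it suffices to show that each of the three properties holds for $H$ exactly when it holds for the semigroup $S:=\Sa(H)\subseteq\Sa(G)$. The $S$-flows are the nonempty closed $H$-invariant subsets of $G$-flows. For these, fixed points and proximality have the same meaning for $H$ as for $S$. So each property passes from $H$ to $S$.

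Conversely, the three properties of $H$ are equivalent to the existence of an $H$-fixed point in $\Sa(H)$, $P(\Sa(H))$ and $\Pi(H)$, respectively. The first is an $S$-flow in $\Sa(G)$ and the second is an affine $S$-flow in $P(\Sa(G))$. The third embeds in the second by Example \ref{Ex:Pi} applied to $H$, so it is a proximal $S$-flow.
\end{proof}

Call a closed subsemigroup of $\Sa(G)$ \emph{presyndetic} if it meets a minimal subflow of $\Sa(G)$. If $x$ has dense orbit in $X$, then $S_x$ is presyndetic exactly when $X$ is minimal. In particular, $\Sa(H)$ is presyndetic exactly when $H$ is.

\begin{theorem}\label{Thm:Structure}
For every topological group $G$, the map $x\mapsto S_x$ is a bijection from $\Pi(G)$ onto the set of maximal presyndetic strongly amenable closed subsemigroups of $\Sa(G)$. If $S_x=\Sa(H)$ for a closed subgroup $H\leq G$, then $\Pi(G)\simeq\Sa(G/H)$.
\end{theorem}
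\begin{proof}
By Example \ref{Ex:Pi} and Theorem \ref{Thm:Prox}, $\Pi(G)$ is $G$-ED and each $S_x$ is strongly amenable. Each $S_x$ is presyndetic by minimality.

Let $S$ be any presyndetic strongly amenable closed subsemigroup, and let $u\in S$ lie in a minimal subflow of $\Sa(G)$. For $y,y'\in\Pi(G)$ the pair $(uy,uy')$ lies in a minimal subflow of $\Pi(G)^2$, hence in the diagonal. So $u$ acts on $\Pi(G)$ as a constant map. Thus $\Pi(G)$ is a proximal $S$-flow with at most one fixed point, and by strong amenability it has exactly one. In other words, $S\subseteq S_x$ for exactly one $x\in\Pi(G)$.

It follows that every maximal $S$ is some $S_x$, and that $S_x\subseteq S_{x'}$ implies $x=x'$. Hence the map is injective and each $S_x$ is maximal.

If $S_x=\Sa(H)$, then $x$ is $H$-fixed and the base point of $\Sa(G/H)$ is $S_x$-fixed. The universal property of $\Sa(G/H)$ and Lemma \ref{Lem:Univ} give mutually inverse $G$-maps.
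\end{proof}

\begin{remark}
For Polish $G$ this contains \cite[Theorem 5.12(1)]{Bal}. A point $x\in\Pi(G)$ with comeager orbit has $S_x=\Sa(\Stab(x))$ by \cite[Lemma 3.4]{Bal}. Conversely, a presyndetic strongly amenable closed subgroup fixes a point of $\Pi(G)$, and the orbit of this point is comeager by \cite[Proposition 14.1]{AKL}.
\end{remark}

\section{Projective flows without a comeager orbit}\label{Sec:HL}

We now construct Polish groups whose universal minimal flows have a countable $\pi$-base but are not of the form $\Sa(G/H)$. For sequences $s,t$ we write $s\cat t$ for concatenation, $s|_n$ for the first $n$ letters of $s$, and $s|_{[n,m)}$ for the letters in positions $n,\dots,m-1$. We use the Halpern--L\"auchli theorem in its dense set form.

\begin{fact}[\cite{HL}]\label{Fact:HL}
Let $\Sigma$ and $A$ be finite nonempty sets, and colour $(\Sigma^{<\omega})^A$ with finitely many colours. Then there are a colour $j$ and words $w_a\in\Sigma^{<\omega}$, $a\in A$, with the following property. For every $m\geq\max_a|w_a|$ one can assign to each $v\in\Sigma^m$ extending $w_a$ a word $\sigma_a(v)$ extending $v$, so that all tuples $(\sigma_a(v_a))_{a\in A}$ have colour $j$.
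\end{fact}

For two colours this is \cite[Theorem 1]{HL}, where in addition the $w_a$ can be taken empty if $j$ is the first colour. The general case follows by a standard induction on the number of colours. Compare the finitary Polish grid principle of Lambie-Hanson and Zucker \cite{LZ}.

\subsection{The construction}
Fix a countable set $\Omega$ and closed subgroups $\Gamma\leq\Lambda\leq\Sym(\Omega)$ such that:
\begin{itemize}
\item $\Lambda$ is transitive on $\Omega$;
\item $\Gamma$ is extremely amenable and has finitely many orbits on $\Omega$, but at least two;
\item the $\Lambda$-flow $Y:=\Sa(\Lambda/\Gamma)$ is minimal and metrizable.
\end{itemize}
Let $y_0\in Y$ be the base point. Let $\Sigma\subseteq\Omega$ be a set of representatives of the $\Gamma$-orbits, and let $\tau\colon\Omega\to\Sigma$ send each point to its representative. Fix $o\in\Sigma$.

Let $T:=\Omega^{<\omega}$, and let $Q\subseteq\Omega^\omega$ be the countable set of sequences which are eventually equal to $o$. An automorphism $g$ of the rooted tree $T$ is given by an arbitrary family of \emph{local permutations} $g_t\in\Sym(\Omega)$, $t\in T$, where
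\[
g(t\cat\alpha)=g(t)\cat g_t(\alpha)\qquad\text{and}\qquad (gh)_t=g_{h(t)}h_t.
\]
It acts on $\Omega^\omega$ by $(gq)(i)=g_{q|_i}(q(i))$. Define
\[
G:=\set{g\in\aut(T):g_t\in\Lambda\text{ for all }t\in T,\text{ and }gQ=Q},
\]
with the topology of pointwise convergence on the \emph{discrete} set $Q$. Each of $g(t)$ and $g_t(\alpha)$ is determined by the image of one element of $Q$. Hence $g\mapsto g(t)$ and $g\mapsto g_t$ are continuous. A permutation in the closure of $G$ in $\Sym(Q)$ preserves each relation $q|_n=q'|_n$, so it comes from a tree automorphism, whose local permutations lie in the closed group $\Lambda$. Thus $G$ is a closed subgroup of $\Sym(Q)\simeq S_\infty$.

The metrizable space $X:=Y^T$ is a $G$-flow under
\[
(gx)_{g(t)}:=g_tx_t.
\]
Let $x^0\in X$ be the point with all coordinates equal to $y_0$. Then
\begin{equation}\label{Eq:Base}
(g^{-1}x^0)_t=g_t^{-1}y_0.
\end{equation}
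Let $H_n\leq G$ consist of those $g$ with $g_t\in\Gamma$ for $|t|<n$ and $g_t=1$ for $|t|\geq n$, and let $H:=\bigcup_nH_n$. The group $H$ fixes $x^0$.

\begin{lemma}\label{Lem:HEA}
The group $H$ is extremely amenable.
\end{lemma}
\begin{proof}
Let $L_n\leq H_{n+1}$ consist of the elements whose local permutations are trivial outside level $n$. This is a continuous homomorphic image of the product $\Gamma^{\Omega^n}$, so it is extremely amenable. Moreover $H_n$ normalizes $L_n$, and $H_{n+1}=L_nH_n$. The $L_n$-fixed points of an $H_{n+1}$-flow form an $H_n$-flow, so by induction every $H_n$ is extremely amenable. By compactness, so is their increasing union.
\end{proof}

\begin{lemma}\label{Lem:Tails}
Let $B\subseteq Q$ be a finite set on which $b\mapsto b|_m$ is injective. For each $b\in B$ let $b'\in Q$ satisfy $b'|_m=b|_m$. Then there is $k\in G$ with $kb=b'$ for all $b\in B$, and $k_t=1$ whenever $|t|<m$. If $\tau(b)=\tau(b')$ for all $b\in B$, then we may take $k\in H$.
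\end{lemma}
\begin{proof}
There are finitely many pairs $(b,i)$ with $b(i)\neq b'(i)$. They all have $i\geq m$, so the corresponding nodes $b|_i$ are distinct. At each such node choose a local permutation in $\Lambda$ sending $b(i)$ to $b'(i)$, taking it in $\Gamma$ in the second case. Use the identity at all other nodes.
\end{proof}

\begin{lemma}\label{Lem:X}
The flow $X$ is minimal and all of its orbits are meager. If $Y$ is strongly proximal, then so is $X$.
\end{lemma}
\begin{proof}
Consider the elements of $G$ whose local permutations are trivial outside level $n$. They leave the coordinates of lower level unchanged, and they act on the coordinates of level $n$ by arbitrary, independent elements of $\Lambda$. Suppose we are given nonempty open sets $V_t\subseteq Y$ for finitely many nodes $t$. Treating the levels in increasing order and using minimality of $Y$, we can move any point so that its $t$-th coordinate lies in $V_t$ for each such $t$. So $X$ is minimal. If $Y$ is also strongly proximal, the same procedure moves any measure so that its $t$-th marginal gives $V_t$ mass as close to $1$ as we like. So $X$ is strongly proximal.

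The map $\tau$ is a $\Gamma$-fixed point of the $\Lambda$-flow $\Sigma^\Omega$. Hence there is a continuous map $y\mapsto\tau_y$ from $Y$ to $\Sigma^\Omega$ with $\tau_{y_0}=\tau$ and $\tau_{\lambda y}(\lambda\alpha)=\tau_y(\alpha)$. For $x\in X$ and $q\in Q$ define $\theta(x,q)\in\Sigma^\omega$ by
\[
\theta(x,q)(i):=\tau_{x_{q|_i}}(q(i)).
\]
Then $\theta(gx,gq)=\theta(x,q)$. As $Q$ is countable, the continuous map $x\mapsto\theta(x,o^\omega)$ takes countably many values on each orbit. Its fibers are nowhere dense, because $y\mapsto\tau_y(o)$ is not constant and a basic open subset of $X$ restricts only finitely many coordinates. Hence every orbit is meager.
\end{proof}

\subsection{The universal minimal flow}

\begin{theorem}\label{Thm:HL}
If $Z$ is a minimal $G$-flow, then every extension $\pi\colon Z\to X$ is irreducible. Consequently $M(G)\simeq\cS_G(X)$. This flow has a countable $\pi$-base and all of its orbits are meager.
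\end{theorem}
\begin{proof}
Let $O\subseteq Z$ be nonempty and open. We must show that it contains a fiber. Choose a nonempty open set $O'$ and an open subgroup $U\leq G$ with $\overline{UO'}\subseteq O$. By minimality, finitely many translates $O_1,\dots,O_r$ of $UO'$ cover $Z$. There is a finite nonempty $A\subseteq Q$ whose pointwise stabilizer $G_A$ leaves every $O_j$ invariant. It suffices to find $j$ and a nonempty open $V\subseteq X$ with
\begin{equation}\label{Eq:Goal}
\pi^{-1}(V)\subseteq\overline{O_j}.
\end{equation}

\emph{Step 1: a colouring of tuples of words.} By Lemma \ref{Lem:HEA} there is an $H$-fixed point $z^0\in\pi^{-1}(\set{x^0})$. For $g\in G$ let $c(g)$ be the least $j$ with $g^{-1}z^0\in O_j$. Then $c$ is constant on each double coset $HgG_A$.

Fix $n$ such that the words $a|_n$, $a\in A$, are distinct. For $s\in(\Sigma^{<\omega})^A$ use Lemma \ref{Lem:Tails} to choose $g^s\in G$ with
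\[
g^sa=a|_n\cat s_a\cat o^\omega\qquad(a\in A),
\]
and give $s$ the colour $c(g^s)$. We claim that $c(g)=c(g^s)$ whenever there is $h\in H_n$ such that
\begin{equation}\label{Eq:Type}
(ga)|_n=h(a|_n)\quad\text{and}\quad\tau\big((ga)|_{[n,\infty)}\big)=s_a\cat o^\omega\qquad(a\in A).
\end{equation}
Indeed, in that case $h^{-1}ga=a|_n\cat(ga)|_{[n,\infty)}$. By Lemma \ref{Lem:Tails} some $h'\in H$ sends $h^{-1}ga$ to $g^sa$ for every $a\in A$, and so $g\in Hg^sG_A$.

Apply Fact \ref{Fact:HL} to obtain a colour $j$ and a tuple $w=(w_a)_{a\in A}$. Its conclusion persists when the words $w_a$ are extended. Since $|\Sigma|\geq2$, we may assume that they are pairwise distinct and have a common length $\ell$. Let $N$ be the set of all $g\in G$ for which there is $h\in H_{n+\ell}$ with
\[
(ga)|_{n+\ell}=h(a|_n\cat w_a)\qquad(a\in A).
\]
Truncating $h$ at level $n$ shows that each $g\in N$ satisfies the first condition in \eqref{Eq:Type}. It also satisfies $\tau((ga)|_{[n,n+\ell)})=w_a$ for all $a\in A$.

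\emph{Step 2: there is a nonempty open $V\subseteq X$ such that $g^{-1}x^0\in V$ implies $g\in N$.} Write $f:=g^w$ and put
\[
T_0:=\set{a|_i:a\in A,\ i<n+\ell},\qquad F:=\set{a(i):a\in A,\ i<n+\ell}.
\]
Let $\Lambda_F\leq\Lambda$ be the pointwise stabilizer of $F$. For $t\in T_0$ the set $\Lambda_Ff_t^{-1}y_0$ is open in $\Lambda/\Gamma$, so it is the trace of an open set $V_t\subseteq Y$. Let
\[
V:=\set{x\in X:x_t\in V_t\text{ for all }t\in T_0}.
\]
Suppose $g^{-1}x^0\in V$. By \eqref{Eq:Base} we have $g_t\in\Gamma f_t\Lambda_F$ for each $t\in T_0$. So $g_t$ agrees on $F$ with $\gamma_tf_t$ for some $\gamma_t\in\Gamma$. Define $h\in H_{n+\ell}$ by $h_{f(t)}:=\gamma_t$ for $t\in T_0$, with all other local permutations trivial. Then $(hf)_t=\gamma_tf_t$ for $t\in T_0$. Hence $ga$ and $hfa$ have the same first $n+\ell$ letters for every $a\in A$, which shows that $g\in N$.

\emph{Step 3: for every finite $\Phi\subseteq N$ and every $d<\omega$ there is $k\in G$ such that $k_t=1$ for $|t|<d$, and $c(kg)=j$ for all $g\in\Phi$.} Let $B:=\set{ga:g\in\Phi,\ a\in A}$. Choose $m\geq\max(\ell,d)$ such that the words $b|_{n+m}$, $b\in B$, are distinct. Let $\sigma_a$ be the maps which Fact \ref{Fact:HL} provides for this $m$.

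For $b\in B$ put $v_b:=\tau(b|_{[n,n+m)})\in\Sigma^m$. If $b=ga$ with $g\in\Phi$ and $a\in A$, then $v_b$ extends $w_a$. Since the $w_a$ are distinct words of the same length, $a$ is determined by $b$. We may therefore define a word $e_b$ and a sequence $b'\in Q$ by
\[
\sigma_a(v_b)=v_b\cat e_b,\qquad b':=b|_{n+m}\cat e_b\cat o^\omega.
\]
By Lemma \ref{Lem:Tails} there is $k\in G$ with $kb=b'$ for all $b\in B$, and $k_t=1$ for $|t|<n+m$. For $g\in\Phi$, the element $kg$ satisfies \eqref{Eq:Type} with $s_a=\sigma_a(v_{ga})$. This tuple $s$ has colour $j$, so $c(kg)=j$.

\emph{Step 4: passing to the limit.} Direct the pairs $(\Phi,d)$ in the natural way, and let $k_{\Phi,d}$ be given by Step 3. Let $z^1$ be a cluster point of the net $k_{\Phi,d}^{-1}z^0$. By \eqref{Eq:Base} we have $k_{\Phi,d}^{-1}x^0\to x^0$, so $\pi(z^1)=x^0$. For each $g\in N$ we eventually have $g^{-1}k_{\Phi,d}^{-1}z^0\in O_j$, and hence $g^{-1}z^1\in\overline{O_j}$. By Step 2 this gives
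\[
Gz^1\cap\pi^{-1}(V)\subseteq\overline{O_j}.
\]
Since $Gz^1$ is dense, \eqref{Eq:Goal} follows. Thus $\pi$ is irreducible.

As $X$ is minimal, there is an extension $M(G)\to X$, and we have shown that it is irreducible. The flow $M(G)$ is $G$-projective \cite{BH96}, hence $G$-ED, so it is the Gleason completion of $X$. Under an irreducible map the preimage of a $\pi$-base is a $\pi$-base, and preimages of meager sets are meager. The last assertion now follows from Lemma \ref{Lem:X}.
\end{proof}

\subsection{Two examples}

\begin{theorem}\label{Thm:Examples}
There are closed subgroups $G_1,G_2\leq S_\infty$ whose universal minimal flows are Gleason completions of metrizable flows and have only meager orbits. Moreover:
\begin{enumerate}
\item $M(G_1)\simeq\Pi(G_1)\simeq\Pi_s(G_1)$, and $G_1$ has no presyndetic amenable closed subgroup.
\item $G_2$ is strongly amenable, its Bohr compactification is the automorphism group of the rooted binary tree, and $M(G_2)$ is the Gleason completion of this compact group.
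\end{enumerate}
\end{theorem}
\begin{proof}
Both groups come from the construction above, so the first sentence follows from Theorem \ref{Thm:HL}.

(1) Let $\Lambda$ be the automorphism group of the cyclic order on $\Q/\Z$, acting on the set $\Omega$ of ordered pairs of distinct points. Cutting the circle at an irrational point gives a linear order isomorphic to $(\Q,<)$. Its automorphism group $\Gamma\leq\Lambda$ is extremely amenable \cite{Pestov} and has two orbits on $\Omega$. By the standard description of precompact expansions \cite{KPT,NVT13}, $Y$ is the space of linear orders on $\Q/\Z$ which induce the cyclic order.

For $(\alpha,\beta)\in\Omega$ let $Y_{\alpha\beta}$ be the set of orders in which $\beta<\alpha$, that is, whose cut lies in the arc from $\alpha$ to $\beta$. These clopen sets form a base, $\Lambda$ permutes them transitively, and $Y_{\beta\alpha}$ is the complement of $Y_{\alpha\beta}$. Any $n\geq 2$ points of $\Q/\Z$ partition $Y$ into $n$ such sets. So each $\mu\in P(Y)$ gives one of them mass at most $1/n$, and its complement can be moved onto any given basic set. Hence $Y$ is minimal and strongly proximal.

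Let $G_1$ be the resulting group. By Lemma \ref{Lem:X}, $X$ is minimal and strongly proximal. Every nonempty open $O\subseteq M(G_1)$ contains the preimage of a nonempty open subset of $X$. Hence every measure on $M(G_1)$ has translates which give $O$ mass arbitrarily close to $1$. Thus $M(G_1)$ is strongly proximal, and the three universal flows coincide.

Suppose $H'\leq G_1$ is closed, amenable and presyndetic. It fixes some $\mu\in P(X)$. The orbit closure of $\mu$ is a factor of $\Sa(G_1/H')$, so it is minimal, and by strong proximality it equals $X$. The minimal flow $\Sa(G_1/H')$ has a comeager orbit, and hence so does its factor $X$ \cite[Proposition 14.1]{AKL}. This contradicts Lemma \ref{Lem:X}.

(2) Take $\Omega=\set{0,1}$, $\Lambda=\Sym(\Omega)$ and $\Gamma$ trivial. Then $G_2$ consists of the automorphisms of the binary tree $T$ which preserve the set $Q$. By \eqref{Eq:Base}, $X$ is the compact group $\aut(T)$ with $G_2$ acting by left translation. Thus $M(G_2)\simeq\cS_{G_2}(\aut(T))$.

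The Bohr compactification of $G_2$ is a minimal flow, so its canonical homomorphism onto $\aut(T)$ is irreducible by Theorem \ref{Thm:HL}. Every identity neighbourhood then contains a coset of the kernel, so the kernel is trivial. Finally, the product of a minimal distal flow and a minimal proximal flow is minimal \cite[Corollary II.1.3]{Glasner}. Theorem \ref{Thm:HL} therefore shows that the projection $X\times\Pi(G_2)\to X$ is irreducible, which forces $\Pi(G_2)$ to be a point.
\end{proof}

Neither $M(G_1)$ nor $M(G_2)$ is metrizable, by \cite{BMT}. We have not determined which groups admit examples of this kind.

\begin{question}
For which Polish groups $G$ is every point transitive $G$-projective flow with a countable $\pi$-base of the form $\Sa(G/H)$? Does this hold when $G$ has a complete left invariant metric?
\end{question}

\end{document}
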